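\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathscr C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\LG}{\mathcal L_\Gamma}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Uniqueness of cylindrical tangent flows in capillary flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness of cylindrical tangent flows at boundary singularities of mean curvature flow with a prescribed contact angle. The angle is arbitrary and the wall may be curved. The cylinder is $\Gamma\times\R^k$, with multiplicity one, where the compact shrinker $\Gamma$ is any curve, any strictly convex surface, or a strictly convex hypersurface of revolution of any dimension. As a consequence, such singular points form a countably $k$-rectifiable set.
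\end{abstract}

\maketitle

\section{Introduction}

In capillary mean curvature flow, a hypersurface moves by its mean curvature inside a container and meets the wall at a fixed angle $\theta$. This is the gradient flow of the surface energy of a drop resting on the wall. The case $\theta=\pi/2$ is the free boundary flow, and the case $\theta=\pi/3$ over a flat wall describes mirror-symmetric flows with a triple junction. Short-time existence for graphs was proved by Freire \cite{Fr}. Self-similarly shrinking drops, or lenses, were studied by Schn\"urer et al.\ \cite{Lens} in the plane and by Baldi--Haus--Mantegazza \cite{BHM} in space.

A singularity is described by its tangent flows, which are subsequential limits of parabolic rescalings. Whether the limit depends on the subsequence is a basic question. Away from the wall, following the work of Simon \cite{Si}, uniqueness was proved by Schulze \cite{Sc} for compact shrinkers, by Colding--Minicozzi \cite{CM15} for round cylinders, by Zhu \cite{Zh} for certain other cylinders, and by Chodosh--Schulze \cite{CS} for asymptotically conical shrinkers. The preprint \cite{OAI} treats all first singularities of closed embedded surfaces in $\R^3$. On the wall and for $\theta=\pi/2$, Bao--Haslhofer \cite{BH} showed that half-cylindrical tangent flows are unique up to rotation, and Ghosh \cite{Gh} showed that the axis is unique as well. For the related parabolic Bernoulli problem, Liu--Munoz--Zhao \cite{LMZ} proved uniqueness at the compact radial profiles.

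To our knowledge, no such result is known for cylindrical singularities when $\theta\ne\pi/2$. The free boundary theory rests on reflection across the wall, which turns the model into a round cylinder. At other angles there is no smooth reflection. The cross-sections are neither explicit nor classified, and they may carry Jacobi fields of their own. In this paper we prove uniqueness for every contact angle.

Let $\Omega\subset\R^{n+1}$ be a bounded smooth domain with wall $S=\partial\Omega$ and inward unit normal $N$, and fix $\theta\in(0,\pi)$. A \emph{capillary flow} is a smooth mean curvature flow $(M_t)_{0\le t<T}$ of compact embedded hypersurfaces in $\overline\Omega$, each bounding a region $E_t$, such that
\[
\partial M_t=M_t\cap S,\qquad \jp{\nu,N}=\cos\theta\quad\text{on }\partial M_t .
\]
Here $\nu$ points out of $E_t$. The \emph{wetted region} is $W_t=\overline{E_t}\cap S$.

A \emph{cross-section} is a compact connected embedded hypersurface $\Gamma^m\subset\R^{m+1}_+=\{y_{m+1}\ge0\}$, $m\ge1$, with nonempty boundary on the wall $\{y_{m+1}=0\}$, such that
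\[
H=\tfrac12h\quad\text{on }\Gamma,\qquad \nu_{m+1}=\cos\theta\quad\text{on }\partial\Gamma,\qquad\text{where }h=\jp{y,\nu}.
\]
Now $\nu$ points out of the bounded region cut off by $\Gamma$. Put $\C=\Gamma\times\R^k$, with $k=n-m$. We say that $\C$ is a \emph{tangent flow} at $(x_0,T)$, $x_0\in S$, if after a rotation there are $\lambda_i\to\infty$ with the following property. For each $t<0$, the area measures of the hypersurfaces $\lambda_i(M_{T+t/\lambda_i^2}-x_0)$ and of their wetted regions converge to those of $\sqrt{-t}\,\C$. Thus the multiplicity is one. Cylinders that enclose the complement of $E_t$ are included, by exchanging the two sides and replacing $\theta$ with $\pi-\theta$.

We prove the following theorem.

\begin{thm}\label{main}
Let $\theta\in(0,\pi)$, and suppose that $\C=\Gamma\times\R^k$ is a tangent flow of a capillary flow at $(x_0,T)$, where $\Gamma$ is
\begin{enumerate}
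\item[(i)] a curve, or
\item[(ii)] a strictly convex surface, or
\item[(iii)] strictly convex and $O(m)$-invariant, of any dimension $m$.
\end{enumerate}
Then $\lambda(M_{T+t/\lambda^2}-x_0)\to\sqrt{-t}\,\C$ locally smoothly for $t<0$ as $\lambda\to\infty$. In particular, $\C$ is the only tangent flow at $(x_0,T)$.
\end{thm}

In $\R^3$ this covers every cylinder over a compact arc, and in $\R^4$ every cylinder over a strictly convex cross-section, with no assumption of symmetry. For $\theta=\pi/2$ and $\Gamma$ a hemisphere, it recovers one of the two cases of \cite{Gh}. Let $M_T$ be the set of limits of points of $M_t$ as $t\to T$.

\begin{cor}\label{rect}
In the setting of Theorem \ref{main}, $\operatorname{dist}(x-x_0,\R^k)=o(|x-x_0|)$ as $x\to x_0$ in $M_T$, where $\R^k$ is the axis of $\C$. For each $k$, the set of all such points $x_0$ is contained in countably many $k$-dimensional Lipschitz graphs.
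\end{cor}

The proof applies to any cross-section with $h>0$ that satisfies the two conditions (A1), (A2) of Section \ref{jacobi}. These conditions are not needed when $k=0$. We do not know whether they hold for nonsymmetric convex cross-sections of dimension at least three.

As in \cite{CM15}, we derive uniqueness from a \L{}ojasiewicz inequality. The second order obstruction behind it follows Zhu \cite{Zh}, whose hypotheses on closed cross-sections are the model for (A1) and (A2). The curved wall is treated in Fermi coordinates as an exponentially small error, as in \cite{Gh}. The noncompactness of $\C$ is handled by a non-concentration estimate, in the spirit of \cite{Sz,LSS} and of the polynomially weighted estimates of Bamler--Lai \cite{BL}. The new points are a local regularity argument at the contact line that does not use reflection, and the verification of (A1) and (A2) without explicit knowledge of $\Gamma$.

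\section{Preliminaries}

Constants may depend on $\Omega$, $\theta$, $\Gamma$ and the flow. We write $P_r(x,t)=B_r(x)\times[t-r^2,t]$. A \emph{contact point} is a point $(x,t)$ with $t<T$ and $x\in\partial M_t$.

\subsection{Fermi Coordinates}

Near $x_0\in S$ we use coordinates $\xi$ given by the distance to $S$ and by normal coordinates on $S$ for the nearest point. They map $\overline\Omega$ to a half-space. The metric $g$ is Euclidean at $\xi=0$, its derivatives are bounded uniformly in $x_0$, and the normal coordinate direction is a unit vector orthogonal to the others. Hence the gradient of a smooth function of $|\xi|^2$ is tangent to $S$.

\subsection{Monotonicity Formula}

As in the stationary theory \cite{KT,DEGL}, we combine the area with a part of the wall:
\[
\mu_t=\Hn\llcorner M_t-\cos\theta\,\Hn\llcorner W_t+\max\{\cos\theta,0\}\,\Hn\llcorner S .
\]
This measure is nonnegative, and its density on the wall is $0$ or $|\cos\theta|$. For smooth $\varphi$, and for vector fields $Y$ tangent to $S$,
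\begin{align}
\frac{d}{dt}\int\varphi\,d\mu_t&=\int\partial_t\varphi\,d\mu_t+\int_{M_t}\big(\jp{\nabla\varphi,\vec H}-\varphi|\vec H|^2\big),\label{transport}\\
\int\operatorname{div}_TY\,d\mu_t&=-\int_{M_t}\jp{\vec H,Y}.\label{firstvar}
\end{align}
Here $\operatorname{div}_T$ is the divergence along $M_t$ or along $S$. In both formulas the boundary terms from $M_t$ and $W_t$ cancel by the angle condition. In particular the total mass of $\mu_t$ is nonincreasing.

Fix $X=(x_0,t_0)$ with $x_0\in S$ and $t_0\le T+1$, and put $\sigma=t_0-t=e^{-\tau}$. Let $\chi_0(|\xi|)$ be a cutoff for the chart, equal to $1$ near $0$. Define
\[
\rho=\chi_0^2\,(4\pi\sigma)^{-n/2}e^{-|\xi|^2/4\sigma},\qquad \Phi=\vec H-\nabla^\perp\log\rho,\qquad \D(\tau)=\sigma\int_{M_t}|\Phi|^2\rho,
\]
\[
\Theta(X,\sqrt\sigma)=\int\rho\,d\mu_t,\qquad \Theta_\psi(\tau)=\int\psi(\xi/\sqrt\sigma)\,\rho\,d\mu_t\quad(\psi\in C_c^\infty).
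\]

\begin{lemma}\label{mono}
For $T/2\le t<T$ and all $r>0$ we have $\mu_t(B_r(x_0))\le Cr^n$. For such $t$ and large $\tau$,
\begin{equation}\label{monoeq}
\frac{d\Theta}{d\tau}=-\D+O(e^{-\tau/4}),\qquad \Big|\frac{d\Theta_\psi}{d\tau}\Big|\le C_\psi\big(\D^{1/2}+\D+e^{-\tau/4}\big).
\end{equation}
The constants do not depend on $X$.
\end{lemma}

\begin{proof}
Add \eqref{transport} for $\varphi\rho$ to \eqref{firstvar} for $Y=\varphi\nabla\rho$. Since $\nabla^\perp\rho=0$ on $S$, this gives
\[
\frac d{dt}\int\varphi\rho\,d\mu_t=\int\big(\rho\,\partial_t\varphi+\jp{\nabla\varphi,\nabla\rho}+\varphi\mathcal Q\big)d\mu_t+\int_{M_t}\big(\jp{\nabla\varphi,\Phi}-\varphi|\Phi|^2\big)\rho,
\]
where $\mathcal Q=\partial_t\rho+\operatorname{div}_T\nabla\rho+|\nabla^\perp\rho|^2/\rho$. For a flat metric and no cutoff, $\mathcal Q=0$ by Huisken's identity \cite{Hu}. Therefore, as in \cite{Ed},
\[
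|\mathcal Q|\le C\big(|\xi|\sigma^{-1}+|\xi|^3\sigma^{-2}\big)\rho+C\le C\sigma^{-3/4}\rho+C .
\]
The last step follows by treating $|\xi|\le\sigma^{5/12}$ and $|\xi|\ge\sigma^{5/12}$ separately. Taking $\varphi=1$ and using Gr\"onwall's inequality, we find $\Theta\le C$ for $t\ge T/2$. This gives the area bound, by choosing $t_0=t+r^2$, and also the first formula. For the second, take $\varphi=\psi(\xi/\sqrt\sigma)$ and note that $\partial_t\varphi+\jp{\nabla\varphi,\nabla\log\rho}=O(\sigma^{-1/2})$.
\end{proof}

At a contact point the density is $\Theta(X,0+)=\Theta_0:=(1+|\cos\theta|)/2<1$.

\subsection{Local Regularity}

We use two standard facts. First, a curvature bound gives bounds for all derivatives in a smaller parabolic ball, up to the wall. This follows by writing each sheet as a graph and applying the Schauder theory for oblique boundary conditions \cite{Li}.

The second fact is a consequence of White's local regularity theorem \cite{Wh} and the localized monotonicity formula. Consider smooth flows without boundary in an open set. Suppose that at time $t$ their area measures converge to zero, or to that of a smooth embedded hypersurface. Then their curvatures are eventually bounded, locally, on $[t+s/2,t+s]$ for each small $s>0$. The allowed range of $s$ and the bound depend only on $s$, the geometry of the limit, and the distance to the complement of the open set.

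\begin{lemma}\label{epsreg}
There are $\eps_1,c_1>0$ with the following property. Let $X$ be a contact point at a time $t\ge3T/4$, and let $R\le\eps_1$. Suppose that $\Theta(Y,r)\le\Theta_0+\eps_1$ for all contact points $Y\in P_R(X)$ and all $r\le R$. Then $|A|\le(c_1R)^{-1}$ in $P_{c_1R}(X)$.
\end{lemma}

\begin{proof}
Let $r(Y)$ be the supremum of those $r\le1$ for which $|A|\le1/r$ in $P_r(Y)$. Suppose that the lemma fails with $\eps_1,c_1\to0$. We apply the usual point selection \cite{Wh} among contact points only, and rescale. This produces flows $M^i_t$, $t\le0$, in domains converging to a half-space, and numbers $R_i\to\infty$, such that:
\begin{itemize}
\item the origin is a contact point with $r(0)=1$;
\item $r(Y)\ge1/2$ at every contact point $Y\in P_{R_i}(0)$;
\item $\Theta(0,r)\le\Theta_0+o(1)$ for all $r\le R_i$.
\end{itemize}
Since $\Theta(0,0+)=\Theta_0$, Lemma \ref{mono} shows that $\int\D\,d\tau\to0$ over these scales.

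In $P_{1/2}(0)$ a subsequence converges smoothly to a finite union of sheets. Each sheet through the origin has density at least $1/2$, and $\Theta_0<1$. So exactly one sheet passes through the origin. Let $\Pi$ be its tangent half-plane, and let $\mu_\Pi$ be the corresponding measure, including its part on the wall. By \eqref{monoeq}, the values of $\Theta_\psi$ at any two negative times differ by $o(1)$. Letting first $i\to\infty$, and then one of the two times tend to $0$, we obtain $\mu^i_t\to\mu_\Pi$ for every $t<0$.

Near any bounded sequence of contact points, the sheets through them subconverge smoothly, in parabolic balls of fixed size. The limit meets the wall at angle $\theta$, so it is a piece of $\Pi$. Thus contact points accumulate only on $\partial\Pi\times(-\infty,0]$. Starting from the origin and using these balls, we see that they approximate every point of this set. There is no further sheet nearby, since $\mu_\Pi$ has density $1$ on $\Pi$ and at most $|\cos\theta|<1$ on the wall. Hence the convergence is smooth near $\partial\Pi$, the wetted regions converge, and the area measures converge to that of $\Pi$.

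Away from $\partial\Pi$ the flows have no boundary, so White's theorem gives smooth convergence there too, up to $t=0$. Therefore $|A|\to0$ in $P_2(0)$, contradicting $r(0)=1$.
\end{proof}

The next lemma replaces pseudolocality.

\begin{lemma}\label{stable}
Let $M^i_t=\lambda_i(M_{T+t/\lambda_i^2}-x_i)$, with $\lambda_i\to\infty$ and $x_i\in\overline\Omega$, and let $a<a'<0$.
\begin{enumerate}
\item[(a)] Suppose that for $t\in(a,a')$ the area measures of $M^i_t$ and of its wetted region converge to those of $\sqrt{-t}\,\C$. Then $M^i_t\to\sqrt{-t}\,\C$ smoothly on compact subsets of $\R^{n+1}\times(a,0)$.
\item[(b)] Suppose that the area measures converge to zero for $t\in(a,a')$. Then the flows eventually miss each compact subset of $\R^{n+1}\times(a,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the measures converge for all $t\in(a,t_0)$, where $t_0<0$ in case (a) and $t_0\le0$ in case (b). It suffices to prove smooth convergence on a time interval around $t_0$.

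For a static half-plane at angle $\theta$ the monotonicity formula is exact, so its Gaussian ratios centered on the wall are at most $\Theta_0$. Hence, for small $R$, those of the limit at time $t_0-4R^2$ and at scales at most $3R$ are less than $\Theta_0+\eps_1/2$. In case (b) they are at most $|\cos\theta|<\Theta_0$. By Lemma \ref{mono}, for large $i$ Lemma \ref{epsreg} then applies at all contact points in a given compact set with $|t-t_0|\le R^2$.

In particular the contact line has bounded speed. So there is $c>0$ such that every point $X$ at a time near $t_0$ either lies within $c_1R$ of a contact point at the same time, or has no contact points in $P_{cR}(X)$. In the second case we apply White's theorem, starting slightly before $t_0$. We obtain a curvature bound on a time interval around $t_0$. Neither the bound nor the interval depends on the compact set.

A subsequence therefore converges smoothly to a flow with bounded curvature, and hence bounded speed, which agrees with the given limit for $t<t_0$. In case (b) it remains empty. In case (a) it is, for a short time, a graph over $\sqrt{-t}\,\C$. The graph function is bounded and solves a linear parabolic equation with bounded coefficients, an oblique boundary condition, and zero initial data. It vanishes by the maximum principle.
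\end{proof}

\subsection{Graphical Representation}

From now on $(x_0,T)$ is a point at which $\C$ is a tangent flow, and we assume $h>0$ on $\Gamma$. The rescaled flow is
\[
\Sigma_\tau=e^{\tau/2}\,\xi(M_{T-e^{-\tau}}).
\]
It lies in the half-space, with metric $g_\tau(x)=g(e^{-\tau/2}x)$. For a large constant $C_*$, the function
\[
\A(\tau)=\Theta\big((x_0,T),e^{-\tau/2}\big)-\Theta\big((x_0,T),0+\big)+C_*e^{-\tau/4}
\]
satisfies, for large $\tau$,
\begin{equation}\label{Adec}
-\A'\ge\D+e^{-\tau/4},\qquad \A(\tau)\searrow0 .
\end{equation}

Write $x=(y,z)\in\R^{m+1}_+\times\R^k$ and $\jp z=(1+|z|^2)^{1/2}$. Since $h>0$, the cross-section is a radial graph over a closed hemisphere. We use radial graphs over $\C$,
\[
\operatorname{graph}v=\big\{\big((1+v(y,z))\,y,\ z\big):(y,z)\in\C\big\},
\]
whose boundaries lie in the wall for every small $v$. Put $|v|_j=\sum_{i\le j}|\nabla^iv|$. The norms $\|\cdot\|$ and $\|\cdot\|_{H^1}$, and orthogonality, refer to the measure $d\omega=h^2e^{-|x|^2/4}d\Hn$ on $\C$. We also write $d\omega$ for the corresponding measures on $\Gamma$ and $\partial\Gamma$.

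Let $F(v)$ be the Gaussian area $\int e^{-|x|^2/4}$ of the graph, minus $\cos\theta$ times that of its wetted region. It is the Gaussian integral of a function of $(y,v,\nabla v)$ over $\C$, plus that of a function of $(y,v)$ over $\partial\C$. Both functions are analytic in $(v,\nabla v)$ near $0$. If $\bar\n$ is the outer conormal of the wetted region, then
\begin{equation}\label{DF}
\begin{split}
DF(v)\varphi={}&\int_{\operatorname{graph}v}\Big(H-\frac{\jp{x,\nu}}2\Big)\jp{\varphi y,\nu}e^{-|x|^2/4}\\
&+\int_{\partial\operatorname{graph}v}(\nu_{m+1}-\cos\theta)\jp{\varphi y,\bar\n}e^{-|x|^2/4}.
\end{split}
\end{equation}

The Jacobi operator $\mathcal J=\Delta-\frac12x^T\cdot\nabla+|A|^2+\frac12$ of $\C$ satisfies
\[
\mathcal Jh=h,\qquad\mathcal J\nu_a=\tfrac12\nu_a\quad(a\le m+1),\qquad \mathcal JA=A;
\]
see \cite{Hu,CM12}. A radial variation $v$ has normal component $hv$, and $\mathcal J(hv)=hLv$, where
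\[
L=\LG+\Delta_z-\tfrac12z\cdot\nabla_z+1,\qquad \LG=\Delta_\Gamma+\nabla\log\big(h^2e^{-|y|^2/4}\big)\cdot\nabla .
\]
The linearized angle condition is a Robin condition. It is satisfied by $h,\nu_1,\dots,\nu_m$, because dilations and horizontal translations preserve the wall and the angle. In terms of $v$ it is therefore the Neumann condition $\partial_\n v=0$, where $\n$ is the outer conormal. Consequently
\[
D^2F(0)(v,\varphi)=\int\big(\jp{\nabla v,\nabla\varphi}-v\varphi\big)\,d\omega .
\]

Where $\Sigma_\tau$ is the graph of a small function $v$, and $|x|\le e^{\tau/4}$, we have
\begin{equation}\label{floweq}
\partial_\tau v=Lv+Q(y,v,\nabla v,\nabla^2v)+\mathcal E,\qquad \partial_\n v=Q'(y,v,\nabla v)+\mathcal E' .
\end{equation}
Here $Q$ and $Q'$ vanish to second order at $v=0$. They do not involve $z$, since the dilation contributes exactly $\frac12(1+v-z\cdot\nabla_zv)$ to $\partial_\tau v$. The terms $\mathcal E,\mathcal E'$ come from $g_\tau$. They are smooth functions of $(x,\tau)$ and the same jets of $v$, of size $O(e^{-\tau/2}\jp z)$ together with their derivatives.

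The normal velocity of $\Sigma_\tau$ is $e^{-\tau/2}\Phi+O(e^{-\tau/2}\jp z^2)$. So, integrating over the graphical region, and for $\varphi$ supported in it,
\begin{equation}\label{diss}
\int|\partial_\tau v|^2d\omega\le C(\D+e^{-\tau}),\qquad |DF(v)\varphi|\le C(\D^{1/2}+e^{-\tau/2})\|\varphi\|_{H^1}.
\end{equation}
These statements also hold after a rotation that preserves the half-space.

\subsection{Jacobi Fields}\label{jacobi}

The functions $f_a=\nu_a/h$, $1\le a\le m$, are linearly independent Neumann eigenfunctions of $-\LG$ with eigenvalue $\frac12$. We call $\Gamma$ \emph{admissible} if $h>0$ and, when $k\ge1$,
\begin{enumerate}
\item[(A1)] the $f_a$ span the Neumann eigenspace of $-\LG$ for the eigenvalue $\frac12$;
\item[(A2)] $c_\Gamma:=\int_\Gamma(|y|^2-2m+4)\,d\omega\ne0$.
\end{enumerate}
Hermite polynomials of degree $j$ have eigenvalue $j/2$ for $-\Delta_z+\frac12z\cdot\nabla_z$. Under (A1), the Neumann kernel of $L$ is therefore $\K_0\oplus\K_1\oplus\K_2$, where
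\[
\K_0=\ker(\LG+1),\qquad \K_1=\operatorname{span}\{z_if_a\},\qquad \K_2=\operatorname{span}\{z_iz_j-2\delta_{ij}\}.
\]
We make no assumption on $\K_0$. Let $\mathfrak p$ be the space of skew matrices that exchange $\R^k$ with the span of $e_1,\dots,e_m$. The map $K\mapsto\jp{Kx,\nu}/h$ identifies $\mathfrak p$ with $\K_1$. Put $q_0=|z|^2-2k\in\K_2$.

\begin{lemma}\label{cubic}
For $q\in\K_2$ we have $D^3F(0)(q,q,q_0)=2c_\Gamma\int_{\R^k}q^2e^{-|z|^2/4}$.
\end{lemma}

\begin{proof}
If $\lambda=1+v$ depends only on $z$, the area element of the graph is $\lambda^m(1+h^2|\nabla\lambda|^2)^{1/2}$. Hence
\[
F(v)=\int_{\R^k}\Big(U(\lambda)+\tfrac12B(\lambda)|\nabla\lambda|^2+O(|\nabla\lambda|^4)\Big)e^{-|z|^2/4},\qquad B(\lambda)=\lambda^m\int_\Gamma h^2e^{-\lambda^2|y|^2/4},
\]
where $U(\lambda)$ is the energy of $\lambda\Gamma$. By \eqref{DF}, $U'(\lambda)=-\frac12(\lambda-\lambda^{-1})B(\lambda)$. With $B_0=B(1)$ and $B_1=B'(1)$, the cubic part of the integrand is
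\[
-\tfrac13\big(B_1-\tfrac12B_0\big)v^3+\tfrac12B_1v|\nabla v|^2 .
\]
In the Gaussian measure, $\int q|\nabla q|^2=\frac12\int q^3$. So the cubic part of $F(q)$ is $\frac1{12}(2B_0-B_1)\int q^3=\frac1{24}c_\Gamma\int q^3$. Polarizing, $D^3F(0)(q,q,q_0)=\frac14c_\Gamma\int q^2q_0$. Finally, $\int q^2q_0=2\int z\cdot\nabla(q^2)=8\int q^2$.
\end{proof}

\begin{prop}\label{admissible}
The cross-sections in Theorem \ref{main} are admissible.
\end{prop}

\begin{proof}
If $\Gamma$ is strictly convex then $h=2H>0$. On a curve, $h'=\frac12h\jp{y,T}$, where $T$ is the unit tangent, and $\int_\Gamma h$ is twice the enclosed area. So again $h>0$. If $m\le2$, then (A2) is immediate.

\medskip\noindent\textbf{(i) Curves.} The Neumann eigenvalues of a Sturm--Liouville problem are simple, which gives (A1).

\medskip\noindent\textbf{(ii) Convex surfaces.} We adapt the maximum principle for homogeneous solutions in $\R^3$, which goes back to Alexandrov; see \cite{HNY}. Let $w$ be a Neumann eigenfunction with eigenvalue $\frac12$, and put $u=hw$. Regard $u$ and $h$ as functions on the Gauss image $\{\nu_3\ge\cos\theta\}$, and extend them to the cone over it with homogeneity one. Then $Dh=y$. By the Codazzi equations and $\nabla H=\frac12Ay^T$, the equation $\mathcal Ju=\frac12u$ becomes
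\[
\operatorname{tr}\big(A^2\,D^2u|_{\nu^\perp}\big)=0 .
\]
Since the angle is constant, $\partial\Gamma$ is a line of curvature, so the Gauss map preserves the conormal direction. Hence $\partial_3u=h\,\partial_3w+wy_3=0$ on the boundary.

Near a direction other than $e_3$, restrict $u$ to an affine plane parallel to $e_3$. The restriction $U$ solves an elliptic equation $a_{11}U_{11}+2a_{12}U_{12}+U_{22}=0$, with the first variable along $e_3$. Thus $V=U_1$ solves $(a_{11}V_1+2a_{12}V_2)_1+V_{22}=0$. So $\partial_3u$ obeys the strong maximum principle away from $e_3$.

Near $e_3$, the function $U(p)=u(p,1)$ is analytic, and $\partial_3u=U-p\cdot DU$. Suppose that $U$ is not affine. Its first nonzero Taylor term $U_j$ of degree $j\ge2$ solves an elliptic equation with constant coefficients, so it changes sign. We have
\[
\partial_3u=U(0)+(1-j)U_j+O(|p|^{j+1}).
\]
Thus $\partial_3u$ has no local extremum at $e_3$, and the maximum principle forces $\partial_3u\equiv0$. This contradicts $U_j\ne0$. So $U$ is affine, and $u$ is linear by analyticity. The boundary condition then gives $u\in\operatorname{span}\{\nu_1,\nu_2\}$.

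\medskip\noindent\textbf{(iii) Hypersurfaces of revolution.} We may assume $m\ge2$. Parametrize the profile curve by arclength from its apex, with radius $r$ and height $b$. Then $r'=\cos\alpha$ and $b'=-\sin\alpha$, where $\alpha$ increases from $0$ to $\theta$, and $\kappa=\alpha'>0$. We have $h=r\sin\alpha+b\cos\alpha$ and $f_a=fy_a/r$, where $f=\sin\alpha/h$. Direct differentiation gives
\[
f'=\kappa b/h^2\ge0,\qquad (\cos\alpha/h)'=-\kappa r/h^2 .
\]
To prove (A1), separate variables. Up to scale, the only invariant solution of $\LG w=-\frac12w$ that is regular at the apex is $\cos\alpha/h$, and it violates the Neumann condition. For first spherical harmonics, $f>0$ is the ground state, so $\frac12$ is the lowest eigenvalue and is simple. For higher harmonics all eigenvalues are strictly larger.

We turn to (A2). On a shrinker, $(\Delta-\frac12y^T\cdot\nabla)|y|^2=2m-|y|^2$ and $\nabla h=Ay^T$. Also $\jp{y,\n}=h\cot\theta$ on $\partial\Gamma$. Integration by parts gives
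\[
\int_\Gamma(|y|^2-2m)\,d\omega=4\int_\Gamma\frac{A(y^T,y^T)}h\,d\omega-2\cot\theta\int_{\partial\Gamma}h\,d\omega .
\]
This proves $c_\Gamma>0$ if $\theta\ge\pi/2$.

Now let $\theta<\pi/2$. The tensor $A/h$ has trace $\frac12$, with eigenvalue $f/r$ along the orbits and $\kappa/h$ along the profile. Their difference is
\[
d=\kappa/h-f/r=\tfrac12-mf/r .
\]
From $\mathcal JA=A$ and $\mathcal Jh=h$ we get $\LG(A/h)=0$, and hence $\LG d=2m(r'/r)^2d$. With $\varpi=h^2r^{m-1}e^{-|y|^2/4}$, it follows that $(\varpi dd')'\ge0$. As $\varpi dd'$ vanishes at the apex, $d^2$ is nondecreasing. At the wall $f'=0$ and $r'=\cos\theta>0$, so $d'>0$ there. Therefore $d\ge0$ and $d'\ge0$ everywhere. This means that $f/r$ is nonincreasing, and so
\[
0\le rf'/f\le\cos\alpha .
\]
The ground state identity for $f$, applied to the function $r$, now gives
\[
\int_\Gamma\Big(\cos^2\alpha+m-1-\frac{r^2}2\Big)d\omega=\int_\Gamma\Big(\cos\alpha-\frac{rf'}f\Big)^2d\omega\le\int_\Gamma\cos^2\alpha\,d\omega .
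\]
Adding $\int(\sin^2\alpha-b^2/2)\,d\omega\le\int\sin^2\alpha\,d\omega$ yields $\int(m-|y|^2/2)\,d\omega\le\int d\omega$. Hence $c_\Gamma\ge2\int d\omega>0$.
\end{proof}

\subsection{The Comparison Cylinders}

Assume from now on that $\Gamma$ is admissible. We apply the Lyapunov--Schmidt reduction \cite{Si} on the compact manifold $\Gamma$, treating the two terms of \eqref{DF} as an elliptic boundary value problem. The analytic implicit function theorem gives smooth functions $w_\beta$ on $\Gamma$, depending analytically on small $\beta\in\K_0$, with $w_0=0$. The $\K_0$-component of $w_\beta$ is $\beta$, and
\begin{equation}\label{LS}
DF(w_\beta)\varphi=\int G(\beta)\varphi\,d\omega\quad\text{for all }\varphi\in H^1,\qquad\text{where }G(\beta)\in\K_0 .
\end{equation}
So the graph $\Gamma_\beta$ of $w_\beta$ over $\Gamma$ meets the wall at angle $\theta$, and it solves the shrinker equation up to $O(|G(\beta)|)$. Moreover, $G$ is the gradient of the analytic function $\beta\mapsto F(w_\beta)$. By the \L{}ojasiewicz inequality \cite{Lo}, there is $\vartheta\in(0,\frac12]$ with
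\begin{equation}\label{Loj}
|F(w_\beta)-F(0)|\le C|G(\beta)|^{1+\vartheta}.
\end{equation}

We need two more properties:
\begin{align}
D^2F(w_\beta)(u,\partial_\beta w_\beta)&=0\qquad\text{for }u\perp\K_0,\label{orth}\\
\big|D^2F(w_\beta)\big(u,(1+w_\beta)q_0\big)\big|&\le C|G(\beta)|\,\|u\|.\label{dil}
\end{align}
The first follows by differentiating \eqref{LS}. For the second, the variation $(1+w_\beta)q_0$ dilates $\Gamma_\beta$ by the factor $1+sq_0(z)$. To first order in $s$ this preserves the contact angle, and it changes $\frac12\jp{x,\nu}-H$ by
\[
q_0\big(H_\beta-\tfrac12h_\beta\big)+h_\beta\big(\Delta q_0-\tfrac12z\cdot\nabla q_0+q_0\big)=q_0\big(H_\beta-\tfrac12h_\beta\big).
\]
Here $H_\beta$ and $h_\beta$ refer to $\Gamma_\beta$. So \eqref{dil} follows by differentiating \eqref{DF}.

For small $p=(K,\beta)\in\mathfrak p\times\K_0$, define
\[
\C_p=e^K(\Gamma_\beta\times\R^k).
\]
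The axis of $\C_p$ determines $K$, and its cross-section then determines $\beta$. In particular $\C_p\ne\C$ for $p\neq0$.

\section{Non-concentration}

Let $Z_r=\{|y|\le r,\ |z|\le r\}$. The following definition involves a small constant $a_0>0$, which is fixed in Proposition \ref{nonconc}.

\begin{defn}
The flow is \emph{$\eps$-close to $\C_p$ at time $\tau$} if $\eps\ge e^{-\tau/6}$, $|G(\beta)|\le\eps$, and the following holds with $r=(a_0/\eps)^{1/3}$. For every $s\in[\tau-1,\tau]$, the set $e^{-K}\Sigma_s\cap Z_r$ is the graph over $\C\cap\{|z|\le r\}$ of a function $v$ with
\[
|v-w_\beta|_3\le\eps\jp z^3 .
\]
\end{defn}

If $\theta\ne\pi/2$, the angle condition forces the wetted region to lie on the inner side of this graph. If $\theta=\pi/2$, the wetted region plays no role.

The next estimate shows that the bound improves at large $|z|$, because the outward drift beats the instability of $L$.

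\begin{prop}\label{nonconc}
There is $C_0$ with the following property. For each $\ell\ge1$ there are $a_0,\eps_0>0$ such that, if $\eps,|p|\le\eps_0$ and the flow is $\eps$-close to $\C_p$ at time $\tau$, then for $s\in[0,\ell]$ the set $e^{-K}\Sigma_{\tau+s}\cap Z_{e^{s/2}r/4}$ is the graph of a function $v$ with
\[
|v-w_\beta|_4\le C_0\,\eps\,e^{5s/4}\jp{e^{-s/2}z}^3 .
\]
\end{prop}

\begin{proof}
Fix $\eta_0>0$, to be chosen independently of $\ell$. We claim that for small $a_0$ and $\eps_0\ll a_0$, the set $e^{-K}\Sigma_{\tau+s}\cap Z_{e^{s/2}r/2}$ is a graph with $|v|_8\le\eta_0$ for all $s\in[-\frac12,\ell]$.

If not, take a sequence with $a_0,\eps_0\to0$ and $r\to\infty$, and points $(x_i,s_i)$ near which the claim fails. Consider the original flow at scale $e^{-\tau/2}$, near the point corresponding to $e^{-s_i/2}x_i\in Z_{r/2}$. Since $re^{-\tau/2}\to0$, the rescaled Fermi charts converge locally to isometries there. If the $y$-components of these points are bounded, we translate along the axis, and the flows converge to $\sqrt{-t}\,\C$ for $t\in(-e,-1)$. Otherwise, along a subsequence, they converge to the empty set. In both cases Lemma \ref{stable} gives a contradiction.

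By \eqref{floweq}, the function $u=v-w_\beta$ solves a linear problem
\[
\begin{aligned}
\mathcal Pu&:=\partial_su-a^{ij}\nabla^2_{ij}u-b\cdot\nabla u+\tfrac12z\cdot\nabla_zu-cu=J,\\
\mathcal Bu&:=\partial_\n u+b'\cdot\nabla u+c'u=J'.
\end{aligned}
\]
The coefficients differ by at most $C\eta_0$ from those of $(\partial_s-L,\partial_\n)$. The sources and their derivatives are bounded by $C(|G(\beta)|+e^{-\tau/2}\jp z)\le C\eps$.

Let $\zeta=e^{-s/2}z$, and choose a smooth function $\phi$ on $\Gamma$ with $\partial_\n\phi=1$. Our barrier is
\[
U=e^{\Lambda(s)}(1+\eta_1\phi)\,V,\qquad V=C'\eps\jp\zeta^3+e^{\jp\zeta-r/2},
\]
where $\Lambda(0)=0$ and $\Lambda'=\frac54+C'e^{-s}$. We have
\[
(\partial_s+\tfrac12z\cdot\nabla_z)V=0,\qquad |\nabla^j_zV|\le Ce^{-js/2}V\quad(j=1,2).
\]
Choose $\eta_1$ small, then $\eta_0\ll\eta_1$, and then $C'$ large, all independently of $\ell$. We obtain
\[
\begin{aligned}
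\mathcal PU&\ge\big(\Lambda'-1-C\eta_1-C\eta_0-Ce^{-s}\big)U\ge\tfrac18U>|J|,\\
\mathcal BU&\ge\big(\tfrac12\eta_1-C\eta_0\big)U\ge\tfrac14\eta_1U>|J'| .
\end{aligned}
\]
At $s=0$ we have $U\ge|u|$ by hypothesis, and on $\{|\zeta|=r/2\}$ we have $U\ge\frac12\ge|u|$. Since $U>0$, the maximum principle applied to $u/U$ gives $|u|\le U$.

On $\{|\zeta|\le r/3\}$ we have $e^{\jp\zeta-r/2}\le e^{1-r/6}\le\eps$, provided $\eps_0$ is small. So in this region
\[
|u|\le C\eps e^{5s/4}\jp\zeta^3,
\]
with $C$ independent of $\ell$. The same bound holds for $s\in[-\frac12,0]$ by hypothesis. Near a point $(z_0,s_0)$, the substitution $z=e^{(s-s_0)/2}z'$ removes the unbounded drift. The Schauder estimates on $\{|z'-z_0|\le1,\ s_0-\frac12\le s\le s_0\}$ then bound $|u|_4$ as claimed.
\end{proof}

\section{The main argument}

We begin with a \L{}ojasiewicz inequality for entire graphs with polynomial bounds.

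\begin{prop}\label{static}
For each $\Lambda\ge1$ there are $C,\eps_2>0$ with the following property. Let $|\beta|,\eps,\delta\le\eps_2$. Suppose that $u\in C^2(\C)$ is orthogonal to $\K_0$ and satisfies
\[
|u|_1\le\min\{\Lambda\eps\jp z^3,\eps_2\},\qquad |DF(w_\beta+u)\varphi|\le\delta\|\varphi\|_{H^1}\quad\text{for all }\varphi\in H^1 .
\]
Let $u_1$ be the $\K_1$-component of $u$. Then
\begin{align}
|G(\beta)|&\le C(\delta+\eps^2),\label{s1}\\
|F(w_\beta+u)-F(0)|&\le C(\delta+\eps^2)^{1+\vartheta},\label{s2}\\
\|u\|^2&\le C\delta+C(|\beta|+\eps)\eps^2+C\eps\|u_1\|.\label{s3}
\end{align}
\end{prop}

\begin{proof}
Powers of $\jp z$ are integrable, and $H^1$ controls the boundary trace. So Taylor's formula and \eqref{LS} give
\begin{equation}\label{taylor}
\Big|\int G(\beta)\varphi\,d\omega+D^2F(w_\beta)(u,\varphi)\Big|\le C(\delta+\eps^2)\|\varphi\|_{H^1}.
\end{equation}
Taking $\varphi=\partial_\beta w_\beta$ and using \eqref{orth}, we get \eqref{s1}.

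Next take $\varphi=u$. Since $u\perp G(\beta)$, we find $|D^2F(w_\beta)(u,u)|\le C(\delta+\eps^2)\eps$. Hence
\[
|F(w_\beta+u)-F(w_\beta)|\le C(\delta+\eps^2)^{3/2}.
\]
Together with \eqref{Loj} and \eqref{s1}, this proves \eqref{s2}.

Write $u=u_++u_-+u_1+u_2$. Here $u_2\in\K_2$, and $u_\pm$ are the components in the positive and negative spectral subspaces of $L$. The spectrum is discrete, so
\[
D^2F(0)(u,u_--u_+)\ge c\|u_++u_-\|_{H^1}^2 .
\]
As bilinear forms on $H^1$, $D^2F(w_\beta)$ and $D^2F(0)$ differ by $O(|\beta|)$. Taking $\varphi=u_--u_+$ in \eqref{taylor}, we obtain
\begin{equation}\label{hyp}
\|u_++u_-\|_{H^1}\le C(\delta+\eps^2+|\beta|\eps).
\end{equation}

Finally take $\varphi=(1+w_\beta)q_0$, and expand $DF(w_\beta+u)\varphi$ to one more order. The constant term vanishes, because $q_0$ has mean zero in $z$. The linear term is $O(|G(\beta)|\eps)$ by \eqref{dil}. Using \eqref{s1}, we get
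\[
|D^3F(w_\beta)(u,u,\varphi)|\le C(\delta+\eps^3).
\]
Replacing $(w_\beta,\varphi)$ by $(0,q_0)$ costs $C|\beta|\eps^2$. Replacing $u$ by $u_2$ costs $C\eps\|u-u_2\|_{H^1}$, since $D^3F$ involves only first derivatives. By Lemma \ref{cubic}, (A2) and \eqref{hyp},
\[
\|u_2\|^2\le C\delta+C(|\beta|+\eps)\eps^2+C\eps\|u_1\| .
\]
Combining this with \eqref{hyp} and $\|u_1\|\le C\eps$ proves \eqref{s3}.
\end{proof}

The following proposition is the inductive step in the proof of uniqueness.

\begin{prop}\label{step}
There are $\ell,a_0,\eps_3,C_1>0$ with the following property. Suppose that the flow is $\eps$-close to $\C_p$ at time $\tau$. Put $\delta^2=\A(\tau)-\A(\tau+\ell)$, and assume $\eps,\delta,|p|\le\eps_3$. Then there is $p'$, with $|p'-p|\le C_1\eps$, such that the flow is $\eps'$-close to $\C_{p'}$ at time $\tau+\ell$, where
\[
(\eps')^2=\tfrac12\eps^2+C_1\delta .
\]
Moreover, $\A(\tau+\ell)\le C_1(\delta+\eps^2)^{1+\vartheta}$.
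\end{prop}

\begin{proof}
We fix $\ell\ge7$ below, and take $a_0$ from Proposition \ref{nonconc}. Constants denoted by $C$ may depend on $\ell$. By \eqref{Adec} we have $e^{-\tau/4}\le C\delta^2$, and there is $s_0\in[\ell-1,\ell]$ with $\D(\tau+s_0)\le\delta^2$. Let $v(s)$ be the graph function from Proposition \ref{nonconc}. Let $\chi(z)$ be a cutoff that equals $1$ for $|z|\le\eps^{-1/4}$ and vanishes for $|z|\ge2\eps^{-1/4}$. For small $\eps$ its support lies in $\{|z|\le r\}$.

We first adjust the axis. Let $\kappa_1$ be the $\K_1$-component of $\chi(v(s_0)-w_\beta)$, so that $\|\kappa_1\|\le C\eps$. Choose $K'$ so that $K'-K\in\mathfrak p$ corresponds to $\kappa_1$. Then
\[
e^{-K'}e^K=I-(K'-K)+O\big((|p|+\eps)\eps\big).
\]
This rotation preserves the wall, and it moves points of $Z_{4r}$ by at most $C\eps r\ll1$. Hence, for $s\in[\ell-1,\ell]$, the set $e^{-K'}\Sigma_{\tau+s}\cap Z_{2r}$ is the graph of a function $v'(s)$ with
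\begin{align}
v'&=v-\kappa_1+O\big((|p|+\eps)\eps\jp z^4\big),\label{rot}\\
|v'-w_\beta|_4&\le C_2e^{-\ell/4}\eps|z|^3+C\eps\jp z .\label{far}
\end{align}
In \eqref{far} we used $e^{5s/4}\jp{e^{-s/2}z}^3\le2e^{5s/4}+2e^{-s/4}|z|^3$, so $C_2$ does not depend on $\ell$. We now fix $\ell$ so that $C_2e^{-\ell/4}\le\frac14$.

Next we adjust the cross-section. Put
\[
\tilde v=w_\beta+\chi\big(v'(s_0)-w_\beta\big).
\]
Let $\beta'$ be the $\K_0$-component of $\tilde v$, and set $u=\tilde v-w_{\beta'}$ and $p'=(K',\beta')$. Then $|p'-p|\le C\eps$, and
\[
u\perp\K_0,\qquad |u|_1\le C\min\{\eps\jp z^3,\eps^{1/4}\},\qquad \|u_1\|\le C(|p|+\eps)\eps .
\]
The last bound follows from \eqref{rot}.

The graph of $\tilde v$ agrees with $e^{-K'}\Sigma_{\tau+s_0}$ in $Z_{\eps^{-1/4}}$. Outside half of this region, the Gaussian integrals that occur are smaller than any power of $\eps$. For the flow itself this uses the area bound of Lemma \ref{mono}. So \eqref{diss} gives
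\[
|DF(\tilde v)\varphi|\le C(\delta+\eps^3)\|\varphi\|_{H^1}.
\]
Since $\C$ is a tangent flow, its measure has Gaussian mass $\Theta((x_0,T),0+)$. Hence we also have
\[
\A(\tau+s_0)\le C|F(\tilde v)-F(0)|+C\eps^3+Ce^{-\tau/4}.
\]
Proposition \ref{static} now gives the stated bound for $\A(\tau+\ell)\le\A(\tau+s_0)$, as well as
\begin{equation}\label{small}
|G(\beta')|\le C(\delta+\eps^2),\qquad \|u\|^2\le C\delta+C(|p|+\eps)\eps^2 .
\end{equation}

It remains to check closeness at time $\tau+\ell$. Estimate \eqref{far} also holds with $\beta'$ in place of $\beta$. So there is a constant $R$ such that $|v'-w_{\beta'}|_3\le\frac12\eps\jp z^3$ for $R\le|z|\le2r$. On $\{|z|\le R+1\}$, for every $s\in[\ell-1,\ell]$, the $C^4$ norm of $v'(s)-w_{\beta'}$ is at most $C\eps$. Its $L^2$ norm there is at most $C(\|u\|+\delta)$, by \eqref{diss} and \eqref{Adec}. By interpolation and \eqref{small}, on $\{|z|\le R\}$ we get
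\[
|v'-w_{\beta'}|_3\le\tfrac14\eps+C(\|u\|+\delta)\le\tfrac12\eps+C\sqrt\delta,
\]
provided $\eps_3$ is small. For large $C_1$, it follows that $|v'-w_{\beta'}|_3\le\eps'\jp z^3$ for $|z|\le2r$, and that $|G(\beta')|\le\eps'$. Finally, $\eps'\ge\eps/\sqrt2$ implies $\eps'\ge e^{-(\tau+\ell)/6}$ and $(a_0/\eps')^{1/3}\le2r$.
\end{proof}

By Proposition \ref{admissible}, Theorem \ref{main} is a special case of the next result.

\begin{thm}
The conclusion of Theorem \ref{main} holds for every admissible cross-section.
\end{thm}

\begin{proof}
Fix a small $p_*\le\eps_3$. By compactness, there are $c_*>0$ and finitely many test functions $\psi_i$, supported away from the wall, with the following property. For $p_*/2\le|p|\le p_*$, the Gaussian integrals of some $\psi_i$ over $\C_p$ and over $\C$ differ by at least $c_*$.

Let $\eps_0>0$ be small. By Lemma \ref{stable}(a), there are arbitrarily large $\tau_0$ at which the flow is $\eps_0$-close to $\C$. Put
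\[
p_0=0,\qquad\tau_j=\tau_0+j\ell,\qquad \A_j=\A(\tau_j),\qquad \delta_j^2=\A_j-\A_{j+1}.
\]
We apply Proposition \ref{step} repeatedly, as long as $|p_j|\le p_*$. It produces $p_{j+1}$, and $\eps_{j+1}$ with $\eps_{j+1}^2=\frac12\eps_j^2+C_1\delta_j$. All the $\delta_j$ and $\eps_j$ are uniformly small when $\eps_0$ and $\A_0$ are small.

Suppose that $N$ steps have been made. Put $y_j=\delta_j+\eps_j^2$ and $\gamma=\vartheta/(1+\vartheta)$. For $j<N$ we have $\A_j=\A_{j+1}+\delta_j^2\le Cy_j^{1+\vartheta}$, and hence
\[
\A_j^\gamma-\A_{j+1}^\gamma\ge\gamma\,\delta_j^2\,\A_j^{\gamma-1}\ge c\,\delta_j^2/y_j .
\]
For any $\eta>0$, it follows that $\delta_j\le\eta y_j+C_\eta(\A_j^\gamma-\A_{j+1}^\gamma)$. The recursion for $\eps_j$ gives
\[
\sum_{j<N}y_j\le2\eps_0^2+(1+2C_1)\sum_{j<N}\delta_j .
\]
Summing over $j$ and choosing $\eta$ small, we conclude that
\begin{equation}\label{length}
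\sum_{j<N}\delta_j\le C\eps_0^2+C\A_0^\gamma .
\end{equation}

By \eqref{monoeq} and \eqref{Adec}, the oscillation of $\Theta_\psi$ on $[\tau_j,\tau_{j+1}]$ is at most $C_\psi\delta_j$. So if $\eps_0$ is small and $\tau_0$ is large, then \eqref{length} shows that each $\Theta_{\psi_i}(\tau_N)$ is as close as we like to its value on $\C$. It is also close to its value on $\C_{p_N}$, since the flow is $\eps_N$-close to $\C_{p_N}$. Thus $|p_N|\notin[p_*/2,p_*]$. Each step changes $p$ by at most $C_1\eps_j<p_*/2$. By induction $|p_N|<p_*/2$ for all $N$, and the iteration never stops.

Consequently $\sum_j\delta_j<\infty$ and $\eps_j\to0$, and $\Theta_\psi(\tau)$ converges as $\tau\to\infty$ for every $\psi$. The limit is the value on $\C$, because $\C$ is a tangent flow. Any limit point $p$ of the $p_j$ therefore satisfies $\C_p=\C$, so $p_j\to0$. Proposition \ref{nonconc} now shows that $\Sigma_\tau\to\C$ locally in $C^4$. By Lemma \ref{stable}(a) the convergence is smooth.
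\end{proof}

\begin{proof}[Proof of Corollary \ref{rect}]
Suppose that $x_i\in M_T$, $x_i\to x_0$, and $(x_i-x_0)/|x_i-x_0|\to\hat x\notin\R^k$. Rescale about $x_0$ by $\lambda_i=|x_i-x_0|^{-1}$. For small $\sigma>0$, the cylinders $\sqrt{-t}\,\C$ with $t\in[-2\sigma,-\sigma]$ lie within $C\sqrt\sigma$ of the axis. By Theorem \ref{main}, at these times the rescaled flows eventually miss a ball of fixed radius around $\hat x$.

Let $\sigma_i\to0$ slowly enough, and rescale about $x_i$ by $\lambda_i/\sqrt{\sigma_i}$. The resulting flows converge to the empty set for $t\in(-2,-1)$. By Lemma \ref{stable}(b), $x_i\notin M_T$ for large $i$. This contradiction proves the first assertion.

So the set of points in question has, at each of its points, a tangent cone contained in a $k$-plane. The second assertion follows from the cone criterion for rectifiability \cite[Lemma 15.13]{Ma}, after a countable decomposition according to the plane and the scale.
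\end{proof}

\end{document}
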